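\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\gal}{\mathfrak g}
\newcommand{\sg}{\mathfrak{sg}}
\newcommand{\sch}{\mathfrak{sch}}
\newcommand{\heis}{\mathfrak h}
\newcommand{\lev}{\mathfrak l}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\p}{\partial}
\newcommand{\Schr}{Schr\"odinger}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Evolution Systems of Arbitrary Order Invariant Under\\
the \Schr{} Group\\ in $(n+1)$-dimensional Space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge2$, the faithful realizations of the \Schr{} algebra $\sch(n)$
by vector fields in at most $2n+1$ variables are determined near generic
points, with no assumption on the form of the generators. Apart from the action
on the Heisenberg group, all of them project onto the usual action on
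space-time, and the bound $2n+1$ is sharp. It follows that every nondegenerate
evolution system with at most $n$ components, of any order $k\ge2$, that admits
$\sch(n)$ is given locally by one of two closed formulas. For one complex wave
function there are six explicit families of equations when $n\ge3$ and eight
when $n=2$.
\end{abstract}

\section{Introduction}

Symmetry serves to select differential equations as well as to solve them. One
fixes a Lie algebra and asks for every equation of a given type that admits it.
Since the same abstract algebra can act on the variables in many inequivalent
ways, a full answer has two parts: the list of realizations by vector fields,
and the invariant equations for each item of the list.

For the \Schr{} algebra in one space dimension this was carried out by Rideau
and Winternitz \cite{rw}, whose list of realizations was completed in
\cite{zf}. All realizations of the Galilei algebras of dimension at most five
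are found in \cite{npv}. G\"ung\"or \cite{gungor} treated one complex field in
two space dimensions. Taking the translations and the phase generator to be
pointwise independent, he obtained three families of realizations, and he
constructed second order equations for particular members of them.

In higher dimensions the results known to us start from a prescribed type of
action or of equation. Fushchych and Yehorchenko \cite{fy} computed the second
order differential invariants of the linear realization for $n\ge3$. Invariant
quasilinear second order systems are constructed in \cite{fc}, covariant
realizations of the Galilei algebra for $n=3$ appear in \cite[Appendix 3]{fz},
and classes of semilinear \Schr{} equations are classified in \cite{np,kp}.
Transitive realizations have also been studied as homogeneous spaces. The
subalgebras of $\sch(2)$ are classified in \cite{burdet}, five-dimensional coset
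spaces of this algebra are listed in \cite{syy}, and a family of
$(n+3)$-dimensional ones is investigated in \cite{dl}.

Much of the physical interest comes from nonlinear versions of quantum mechanics
\cite{weinberg,dg}. Once superposition is given up, the symmetry group need not
act linearly on the wave function. It is not even evident that it must act on
space-time independently of the fields, or that the evolution parameter must be
the Galilean time.

Our aim is to find, without any of these assumptions, the systems
\begin{equation}\label{sys}
U_\tau=F(\tau,y,U,\p_yU,\dots,\p_y^kU),\qquad y\in\R^n,\quad U\in\R^m,\quad
n,k\ge2,
\end{equation}
that admit $\sch(n)$ as an algebra of point symmetries. Let
$\mathcal A(\xi)=\sum_{|\alpha|=k}(\p F/\p U_\alpha)\,\xi^\alpha$ be the symbol.
We call \eqref{sys} \emph{nondegenerate} if, at each point of the domain of $F$,
\begin{equation}\label{nondeg}
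\bigl(\zeta\cdot\p_\xi\mathcal A(\xi)\bigr)\,\mathcal A(\xi)\not\equiv0
\qquad\text{for every }\zeta\in\R^n\setminus\{0\}.
\end{equation}
Putting $\xi=\zeta$ shows that this holds whenever $\mathcal A(\xi)^2\ne0$ for
all real $\xi\neq0$, as is the case for parabolic systems and for those of
\Schr{} type.

We solve the problem for all $n\ge2$, all $k\ge2$ and all $m\le n$. This range
always contains the case $m=2$ of one complex field. For $m>n$ we solve it for
all realizations that project onto the usual action on space-time. The main step
is an inequality for isotropic subspaces, which shows that for $m\le n$ the
space-time coordinates can be recovered from the algebra itself. The answer goes
beyond \cite{gungor} already for $n=m=k=2$. There are further realizations, the
standard one has six invariants instead of two, and a realization stated there
to have no invariant equation does have some.

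Section 2 contains the classification of realizations (Theorems
\ref{t:gal}--\ref{t:two}), including those of the Galilei and
Galilei-similitude subalgebras. Section 3 determines the possible evolution
parameters and the invariant equations (Theorems \ref{t:main} and
\ref{t:complex}). Section 4 is a summary. All objects are real and smooth, and
all statements are local. \emph{Generic} means belonging to a suitable open dense
set.

\section{Realizations of the Lie algebras by vector fields}

\subsection{The \Schr{} algebra and its covariant realizations}

The algebra $\sch(n)$ is spanned by the following vector fields on $\R^{n+2}$,
where $\p_i=\p/\p x_i$:
\begin{equation}\label{basis}
\begin{gathered}
T=\p_t,\quad P_i=\p_i,\quad M=\p_\varphi,\quad B_i=t\p_i+x_i\p_\varphi,\quad
J_{ij}=x_i\p_j-x_j\p_i,\\
D=2t\p_t+x\cdot\p_x,\qquad
C=t^2\p_t+t\,x\cdot\p_x+\tfrac12|x|^2\p_\varphi .
\end{gathered}
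\end{equation}
The $J_{ij}$ span $\so(n)$ and rotate the vectors $P$ and $B$. The other nonzero
commutators are
\begin{equation}\label{comm}
\begin{gathered}
{}[P_i,B_j]=\delta_{ij}M,\quad [T,B_i]=P_i,\quad [P_i,C]=B_i,\\
[D,P_i]=-P_i,\quad [D,B_i]=B_i,\\
[T,D]=2T,\quad [T,C]=D,\quad [D,C]=2C.
\end{gathered}
\end{equation}
Omitting $C$ gives the extended Galilei-similitude algebra $\sg(n)$, and
omitting $D$ as well gives the extended Galilei algebra $\gal(n)$. Each of the
three is a semidirect sum $\lev\ltimes\heis$. Here $\heis=V\oplus\R M$ is the
Heisenberg algebra, $V=\langle P_i,B_i\rangle$, and $\lev$ is spanned by the
remaining generators. The formula $[X,X']=\omega(X,X')M$ defines a symplectic
form $\omega$ on $V$.

We consider realizations on a manifold $N$ of dimension $n+1+m$, $m\ge1$. Two of
them are equivalent if a local diffeomorphism carries each generator to its
counterpart. Every nonzero ideal contains $M$, so a realization is faithful
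exactly when $M\not\equiv0$. \emph{We assume throughout that $M$ has no zeros.}
We use the classical fact that a transitive realization is determined near a
point by its isotropy algebra there, and that every subalgebra is the isotropy
algebra of a local transitive action \cite{olver}.

A realization is \emph{covariant} if there are functions $t,x_1,\dots,x_n$ on
$N$ on which the generators act as in \eqref{basis}. Complete them to a
coordinate system by functions $u=(u^1,\dots,u^m)$ annihilated by $T$ and the
$P_i$, and let $Y$ be the space of the variables $u$. Define vector fields
$b_i,S_{ij},E,K$ by
\begin{equation}\label{cov}
\begin{gathered}
T=\p_t,\qquad P_i=\p_i,\qquad B_i=t\p_i+x_iM+b_i,\\
J_{ij}=x_i\p_j-x_j\p_i+S_{ij},\qquad D=2t\p_t+x\cdot\p_x+E,\\
C=t^2\p_t+t\,x\cdot\p_x+\tfrac12|x|^2M+x\cdot b+tE+K .
\end{gathered}
\end{equation}
The fields $M,b_i,S_{ij},E,K$ annihilate $t$ and $x$, and by \eqref{comm} they
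commute with $T$ and $P_i$. Hence they are vector fields on $Y$. Restriction to
$t=x=0$ shows that they obey the commutation relations of $M,B_i,J_{ij},D,C$.
Conversely, substitution shows that any fields on $Y$ with these relations give
a realization \eqref{cov}.

\subsection{The isotropic subspace of a realization}

Take a realization of any of the three algebras, and for $p\in N$ put
\[
W_p=\{X\in V:\ X(p)\in\R M(p)\},\qquad d=\dim W_p .
\]
The vector fields vanishing at $p$ form a subalgebra that does not contain $M$.
Therefore $W_p$ is isotropic, $d\le n$, and $\heis$ spans a subspace $\heis(p)$
of $T_pN$ of dimension $2n+1-d$.

Suppose that $X\in\lev$ and $X(p)\in\heis(p)$, so that $X+Z$ vanishes at $p$ for
some $Z\in\heis$. Commuting $X+Z$ with the elements of $\heis$ that vanish at
$p$ gives $[X,W_p]\subset W_p$. Let $o(W)$ denote the codimension in $\lev$ of
the stabilizer of a subspace $W\subset V$, that is, the dimension of the orbit
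of $W$ in the Grassmannian. Then the generators span a subspace of $T_pN$ of
dimension at least $2n+1-d+o(W_p)$, whence
\begin{equation}\label{upper}
o(W_p)\le d+m-n .
\end{equation}

We next bound $o(W)$ from below. Let $W$ be isotropic of dimension $d\ge1$, with
$W\cap\langle P_i\rangle=0$. Then
\[
W=\{\eta\cdot B+(A\eta)\cdot P:\ \eta\in\Pi\}
\]
for a $d$-plane $\Pi\subset\R^n$ and a linear map $A:\Pi\to\R^n$. A rotation $R$
sends $(\Pi,A)$ to $(R\Pi,RAR^{-1})$. The group generated by $T$ adds multiples
of the inclusion to $A$, and the group generated by $D$ rescales $A$.

If $d<n$, associate with $W$ the plane $\Pi$ and the trace of the compression of
$A$ to $\Pi$. This maps the orbit of $W$ onto
$\operatorname{Gr}_d(\R^n)\times\R$, so
\begin{equation}\label{low1}
o(W)\ge d(n-d)+1\ge d+1 .
\end{equation}

If $d=n$, isotropy means that $A$ is symmetric. Suppose that it is not scalar,
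and let $n_1,n_2,\dots$ be the multiplicities of its eigenvalues. Its orbit
under rotations has dimension $\sum_{i<j}n_in_j\ge n-1$, with equality only for
the multiplicities $n-1$ and $1$. Furthermore $T$ shifts the spectrum, and $T$
and $D$ together move the two extreme eigenvalues independently. Thus
\begin{equation}\label{low2}
o(W)\ge n\quad\text{for }\gal(n),\qquad
o(W)\ge n+1\quad\text{for }\sg(n)\text{ and }\sch(n).
\end{equation}

Finally, suppose that for all $p$ in an open set the space $W_p$ has $d=n$ and a
scalar $A$. Then $P_1,\dots,P_n,M$ are pointwise independent there, and
\begin{equation}\label{key}
B_i=tP_i+x_iM
\end{equation}
with uniquely determined smooth functions $t,x_i$. For any generator $X$ we get
\[
[X,B_i]-t[X,P_i]=(Xt)P_i+(Xx_i)M,
\]
from which $Xt$ and $Xx_i$ can be read off. For $X=T,P_j,M,D,C$ the left side is,
respectively,
\[
P_i,\qquad \delta_{ij}M,\qquad 0,\qquad 2tP_i+x_iM,\qquad t^2P_i+tx_iM .
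\]
For $X=B_j$ it is $t\delta_{ij}M$, and for $X=J_{jl}$ it is
$(\delta_{li}x_j-\delta_{ji}x_l)M$. These are the values prescribed by
\eqref{basis}. So the realization is covariant, and $b_i=0$ by \eqref{key}. An
equivalence between two such realizations preserves the functions $t,x_i$ and
commutes with the translations. It is therefore a diffeomorphism of $Y$ alone.

\subsection{Realizations of the Galilei, Galilei-similitude and \Schr{} algebras}

In this subsection $m\le n$, so that \eqref{upper} gives $o(W_p)\le d$.

\subsubsection{The extended Galilei and Galilei-similitude algebras}

For these two algebras we keep the hypothesis of \cite{gungor} that $T,P_i,M$
are pointwise independent. In particular $W_p\cap\langle P_i\rangle=0$.

Suppose that $W_p=0$. Then $\heis(p)=T_pN$, so some elements $T+Z$ and
$J_{ij}+Z_{ij}$ with $Z,Z_{ij}\in\heis$ vanish at $p$. Their commutators lie in
$\heis$ and vanish at $p$, hence are zero. Modulo the ideal
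$\langle T,P_i,M\rangle$ this says that the $B$-component of $Z$ is rotation
invariant, and so it is zero. This contradicts the independence of $T,P_i,M$.

Thus $W_p\neq0$. By \eqref{low1} and \eqref{low2}, $d=n$ and $A$ is scalar,
except possibly for $\gal(n)$ with $m=n$ and multiplicities $n-1,1$. In that case
\eqref{upper} is an equality. The realization is then transitive, and its
isotropy algebra projects onto the whole stabilizer of $W_p$ in $\lev$. After an
inner automorphism the isotropy algebra meets $\heis$ in
$W=\langle B_1,\dots,B_{n-1},B_n+\alpha P_n\rangle$ with $\alpha\ne0$, and the
stabilizer is $\so(n-1)$. If $J_{ij}+Z$ lies in the isotropy algebra, where
$i,j<n$ and $Z\in\heis$, then $[Z,W]=0$ because $M$ is not in that algebra.
Hence $Z\in W+\R M$. The isotropy algebra is therefore
\begin{equation}\label{galex}
\langle B_1,\dots,B_{n-1},\ B_n+\alpha P_n,\ J_{ij}+\sigma_{ij}M\ \ (i<j<n)\rangle .
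\end{equation}
The constants $\sigma_{ij}$ form a character of $\so(n-1)$ and so vanish unless
$n=3$. We have proved the following.

\begin{theorem}\label{t:gal}
Let $n\ge2$ and $m\le n$. Near a generic point, a realization of $\gal(n)$ or
$\sg(n)$ with $T,P_i,M$ pointwise independent has the form \eqref{cov} with
$b_i=0$. The only exceptions are the transitive realizations of $\gal(n)$ with
$m=n$ whose isotropy algebra is conjugate to \eqref{galex}.
\end{theorem}

\subsubsection{The \Schr{} algebra}

Here no independence hypothesis is needed. The group $\mathrm{SL}(2,\R)$
generated by $T,D,C$ permutes transitively the subspaces
\[
L_s=\langle B_i-sP_i\rangle\quad(s\in\R),\qquad L_\infty=\langle P_i\rangle .
\]
Vectors taken from two different $L_s$ are $\omega$-orthogonal only if their
coefficient vectors in $\R^n$ are perpendicular. An isotropic subspace can
therefore meet at most $n$ of the $L_s$ nontrivially, and it is conjugate to one
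that meets $L_\infty$ trivially. Conjugation does not change $o(W)$. Comparing
\eqref{upper} with \eqref{low1} and \eqref{low2}, we conclude that $W_p$ is
either $0$ or one of the $L_s$.

The equality $W_p=L_\infty$ cannot hold on an open set. Indeed, $P_i=f_iM$ would
give $B_i=[P_i,C]=-(Cf_i)M$ and hence $W_p=V$. So near a generic point either
\eqref{key} holds or $W_p=0$.

If $W_p=0$, then $m=n$, the algebra $\heis$ is transitive, and the isotropy
algebra projects isomorphically onto $\lev$. As $\operatorname{ad}D$ is
invertible on $V$, a conjugation by the Heisenberg group makes the isotropy
algebra contain an element $D+\lambda M$. It is then invariant under
$\operatorname{ad}D$, with the eigenvalues $0,\pm2$ that occur on $\lev$. The
eigenvalues on $V$ are $\pm1$, so it lies in $\lev\oplus\R M$ and is the graph of
a character of $\lev$. Such a graph is the isotropy algebra at the origin of the
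realization
\begin{equation}\label{heis}
\begin{gathered}
P_i=\p_{x_i},\qquad B_i=\p_{q_i}+x_i\p_\varphi,\qquad M=\p_\varphi,\qquad
D=x\cdot\p_x-q\cdot\p_q,\\
T=-q\cdot\p_x-\tfrac12|q|^2\p_\varphi,\qquad
C=x\cdot\p_q+\tfrac12|x|^2\p_\varphi,\\
J_{ij}=x_i\p_{x_j}-x_j\p_{x_i}+q_i\p_{q_j}-q_j\p_{q_i}+\sigma_{ij}\p_\varphi ,
\end{gathered}
\end{equation}
where the constants $\sigma_{ij}$ vanish for $n\ge3$. We arrive at our first main
result.

\begin{theorem}\label{t:sch}
Let $n\ge2$ and $m\le n$. Near a generic point, every realization of $\sch(n)$ in
$n+1+m$ variables with $M\ne0$ is equivalent either to \eqref{cov} with $b_i=0$
or, when $m=n$, to \eqref{heis}. Two realizations of the former type are
equivalent if and only if their fields $M,S_{ij},E,K$ are related by a
diffeomorphism of $Y$.
\end{theorem}

The bound on $m$ is sharp. The subalgebra
\[
\langle D,\ B_1,\dots,B_{n-1},\ P_n,\ J_{ij}\ (i<j<n)\rangle
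\]
has codimension $2n+2$ and does not contain $M$, so it defines a realization with
$m=n+1$. Its spaces $W_p$ lie in none of the $L_s$. In a covariant realization,
on the other hand, $W_p\subset L_{t(p)}$, and in \eqref{heis} $W_p=0$.

\subsubsection{One complex field}

Let $m=2$ in \eqref{cov}, with $b_i=0$, and take coordinates $(\varphi,w)$ on $Y$
with $M=\p_\varphi$. The fields $E,K,S_{ij}$ commute with $M$, so they project to
fields $\bar E,\bar K,\bar S_{ij}$ on the $w$-line. For $n\ge3$ the algebra
$\so(n)$ has no subalgebra of codimension one, so $\bar S_{ij}=0$. The $S_{ij}$
then commute with each other, and they vanish because $\so(n)$ is perfect. For
$n=2$ we write $S=S_{12}$. It remains to solve
\[
[E,K]=2K,\qquad [S,E]=[S,K]=0 .
\]

If $\bar K\neq0$, we rectify $K$ to $\p_w$, keeping $M=\p_\varphi$. After a shift
of $w$ the relations give $E=-2w\p_w+\lambda\p_\varphi$ and
$S=\sigma\p_\varphi$, with constants $\lambda,\sigma$.

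If $\bar K\equiv0$ and $\bar E\ne0$, we rectify $E$ to $\p_w$. Then
$K=\varepsilon e^{2w}\p_\varphi$, and a shift of $w$ makes
$\varepsilon\in\{0,\pm1\}$. Also $S=a\p_w+\sigma\p_\varphi$ with constant
coefficients, and $[S,K]=0$ reads $a\varepsilon=0$.

If $\bar K\equiv\bar E\equiv0$, then $[E,K]=0$, so $K=0$ and
$E=\lambda(w)\p_\varphi$. Either $S=\sigma(w)\p_\varphi$, or we can rectify $S$
to $\p_w$, which forces $\lambda$ to be constant. This gives the following list.

\begin{theorem}\label{t:two}
Let $n\ge2$. Near a generic point, every realization of $\sch(n)$ on
$\R^{n+1}\times\mathbb C$ with $M\ne0$ is equivalent to \eqref{heis} with $n=2$,
or to \eqref{cov} with $M=\p_\varphi$, $b_i=0$ and one of the rows
\[
\begin{array}{l|lll}
 & E & K & S\ \ (n=2)\\ \hline
\mathrm I & \p_w & 0 & a\p_w+\sigma\p_\varphi\\
\mathrm{II} & \p_w & \pm e^{2w}\p_\varphi & \sigma\p_\varphi\\
\mathrm{III} & -2w\p_w+\lambda\p_\varphi & \p_w & \sigma\p_\varphi\\
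\mathrm{IV} & \lambda(w)\p_\varphi & 0 & \sigma(w)\p_\varphi\\
\mathrm V & \lambda\p_\varphi & 0 & \p_w
\end{array}
\]
Outside row $\mathrm{IV}$, the quantities $a,\lambda,\sigma$ are constants. For
$n\ge3$ one has $S_{ij}=0$ and row $\mathrm V$ is absent.
\end{theorem}

The list has no repetitions, apart from a change of the variable $w$ in row IV.
Indeed, the rows differ in which of $K,\bar K,\bar E,\bar S$ vanish, and the
parameters and the sign can be read from the pointwise linear relations among
$M,E,K,S$.

In \cite{gungor}, where the phase is $\varphi/2$, the family $sch^1$ falls into
rows I--III and the family $sch^2$ into row I. Their arbitrary functions are
removed by adding a function of the modulus to the phase. The family $sch^3$ is
row IV with $\sigma$ a constant multiple of $\lambda$. Row V, the general row IV
and \eqref{heis} do not occur there. For $n=2$ the transitive cases are implicit
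in \cite{burdet}, and isotropy algebras belonging to I--III, V and \eqref{heis}
appear in \cite{syy}. The manifolds of \cite{dl} belong to row II.

\section{Differential invariants and invariant equations}

We first locate the evolution parameter $\tau$ of \eqref{sys} within the
realization. We then obtain the invariants by the normalization method of Cartan,
in the form given by Fels and Olver \cite{fo}. In physics the elimination of
group parameters in favour of derivatives is known as the inverse Higgs
construction \cite{io}; see \cite{kravec} for its use with the \Schr{} group.

\subsection{The evolution parameter}

Let $X$ be a point symmetry of a nondegenerate system \eqref{sys}, and put
$f=X\tau$. We show that $f$ depends on $\tau$ only, by an argument familiar for
scalar equations \cite{ks}. Write $\mathcal D_i$ for the total derivative in
$y_i$. In the coefficient of $\p/\p U_\alpha$ in the prolongation of $X$, the
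terms containing $\tau$-derivatives of $U$ are
\[
-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta(\mathcal D^\beta f)\,
\mathcal D^{\alpha-\beta}U_\tau .
\]
Substitute $U_\tau=F$ in the invariance condition. Since $2k-1>k$, derivatives of
order $2k-1$ arise only from $|\alpha|=k$, $|\beta|=1$, and they enter linearly.
The vanishing of their coefficients is the identity
\[
\sum_i(\mathcal D_if)\,\bigl(\p_{\xi_i}\mathcal A(\xi)\bigr)\mathcal A(\xi)\equiv0 .
\]
By \eqref{nondeg} all $\mathcal D_if$ vanish, so $f=f(\tau)$. This is the only
use we make of nondegeneracy.

If the system admits $\sch(n)$, we thus get an action of $\sch(n)$ on the
$\tau$-line. By Lie's theorem \cite{olver}, a finite-dimensional algebra of
vector fields on the line has dimension at most three near a generic point. The
$\lev$-module $V$ is irreducible and has dimension $2n>3$. So the kernel of the
action contains $V$, and therefore all of $\heis$. This rules out \eqref{heis},
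where $\heis$ is transitive. By Theorem \ref{t:sch}, for $m\le n$ the realization
is covariant with $b_i=0$.

From now on the realization is \eqref{cov}, with any $m$. We have
$\tau=\tau(t,u)$ and $M\tau=b_i\tau=0$. If $T\tau\equiv0$, the simple algebra
$\langle T,D,C\rangle$ annihilates $\tau$, and
\begin{equation}\label{tau1}
\tau=\tau(u),\qquad E\tau=K\tau=0,\qquad S_{ij}\tau\ \text{a function of }\tau .
\end{equation}
If $T\tau\ne0$, we reparametrize $\tau$ so that $T\tau=1$. After a shift of
$\tau$, the commutation relations give $D\tau=2\tau$, $C\tau=\tau^2$ and
$J_{ij}\tau=0$. This means
\begin{equation}\label{tau2}
\tau=t+r(u),\qquad Er=2r,\qquad Kr=r^2,\qquad S_{ij}r=0 .
\end{equation}
We say that $\tau=t$ is of the \emph{first kind} and that all other cases are of
the \emph{second kind}. For these $d\tau\wedge dt\ne0$ at generic points, since
$Er=2r$ excludes a nonzero constant $r$.

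\subsection{Normalization}

Let $\mathcal J$ be the manifold of $k$-jets of $n$-dimensional submanifolds
$\Sigma$ lying in the level sets of $\tau$. Its dimension is
$n+1+m\binom{n+k}n$. The system \eqref{sys} assigns to a jet in $\mathcal J$ the
$(n+1)$-plane spanned by $T\Sigma$ and $\p_\tau+F\cdot\p_U$, and solutions are the
submanifolds tangent to these planes. Any assignment of planes that contain
$T\Sigma$ and are transversal to the level sets defines such a system. A vector
field that permutes the level sets is a symmetry exactly when its flow preserves
the assignment.

We claim that the prolonged generators are independent at generic points of
$\mathcal J$. Their components are polynomial in the derivatives, and we may
translate in $t$ and $x$. So it suffices to exhibit, over each point with
$t=x=0$, one 2-jet at which no nonzero
\[
X=cM+v\cdot B+\theta C+\mu D+\Omega\cdot J
\]
has vanishing prolongation. Here $\Omega\cdot J$ acts on $x$ by the skew matrix
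$\Omega$. If the prolongation vanishes, then $X$ applied to the defining
equations of $\Sigma$ gives functions on $\Sigma$ with zero 2-jet. We use
coordinates $(\varphi,w)$ on $Y$, $w\in\R^{m-1}$, with $M=\p_\varphi$.

For the first kind take $w$ constant and
$\varphi=\text{const}+\frac12x\cdot\Lambda x$, where $\Lambda$ is diagonal with
distinct eigenvalues. The equation for $\varphi$ gives a function with quadratic
part
\[
\tfrac12\theta|x|^2-(\mu x+\Omega x)\cdot\Lambda x .
\]
Its diagonal terms yield $\theta=\mu=0$, and the others yield $\Omega=0$. The
linear part now gives $v=0$, and then $c=0$.

For the second kind put $x'=(x_1,\dots,x_{n-1})$. A generic $\Sigma$ is a graph
over $(t,x')$, and we may use $\tau$ as a coordinate in place of one component of
$w$. Take $\varphi$ and the other components of $w$ constant, and
$x_n=\frac12x'\cdot\Lambda x'$, where $\Lambda$ is diagonal with small, distinct,
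nonzero eigenvalues. The equation for $x_n$ gives $v_n=\Omega_{nj}=0$ at first
order. At second order it gives
\[
(tv'+\tfrac12\mu x'+\Omega x')\cdot\Lambda x'=0,
\]
whence $v=0$, $\mu=0$ and $\Omega=0$. On $\Sigma\cap\{t=0\}$ the point $u$ is
constant, and the quadratic part of $X\varphi$ is
$\frac12\theta\bigl(|x'|^2+(b_n\varphi)\,x'\cdot\Lambda x'\bigr)$. Since
$\Lambda$ is small, $\theta=0$, and then $c=0$. This proves the claim.

Translate a generic jet to $t=x=0$. Through it choose a submanifold
$\mathcal Z\subset\{t=x=0\}$ of $\mathcal J$ that is transversal to the orbits
and of complementary dimension. Every jet $z$ near the original one is then
$g\hat z$, with locally unique $\hat z\in\mathcal Z$ and
\begin{equation}\label{g}
g=\exp(t_0T+x_0\cdot P+cM)\,\exp(v\cdot B)\,\exp(\theta C)\,
\exp\bigl((\log\ell)D\bigr)\,\exp(\Omega\cdot J).
\end{equation}
The parameters $v,\theta,\ell,\dots$ become functions of $z$, called the
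\emph{frame}. The coordinates $\mathcal I$ of $\hat z$ form a complete set of
independent invariants on $\mathcal J$ \cite{fo}. Their number is
\begin{equation}\label{count}
\dim\mathcal J-\dim\sch(n)=m\binom{n+k}{n}-\frac{n(n+1)}2-3 .
\end{equation}
An assignment of planes is invariant if and only if its value at $z$ is the image
under $g$ of its value at $\hat z$, and the values on $\mathcal Z$ are arbitrary.
The same holds when $\mathcal Z$ is reached by a transformation \eqref{g} far from
the identity, since each of these maps the algebra onto itself.

\subsection{The \Schr{} invariant equations}

Let $R$ be the rotation of $x$ produced by the last factor of \eqref{g}, and put
$\nu=Re_n$. The transformation $g$ maps $(0,0,\hat u)$ to
$(t_0,x_0,\gamma\hat u)$, where
\[
\gamma=\exp(cM)\exp(v\cdot b)\exp(\theta K)\exp\bigl((\log\ell)E\bigr)
\exp(\Omega\cdot S).
\]
To find its differential we use $(\exp X)_*=e^{-\operatorname{ad}X}$. The last
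two factors of $g$ send $T$ to $\ell^2T$ and $P_n$ to $\ell\,\nu\cdot P$. The
conformal factor sends $T$ to $T+\theta D+\theta^2C$ and $P_i$ to
$P_i+\theta B_i$. The boost fixes $B_i$ and $C$ and acts by
\[
T\mapsto T+v\cdot P+\tfrac12|v|^2M,\qquad D\mapsto D+v\cdot B,\qquad
P_i\mapsto P_i+v_iM .
\]
Evaluating at $t=x=0$ and then translating, we obtain for tangent vectors at
$(0,0,\hat u)$
\begin{equation}\label{push}
\begin{aligned}
g_*\p_t&=\ell^2\bigl(\p_t+v\cdot\p_x+\tfrac12|v|^2M+\theta(E+v\cdot b)+\theta^2K\bigr),\\
g_*\p_n&=\ell\bigl(\nu\cdot\p_x+(\nu\cdot v)M+\theta\,\nu\cdot b\bigr),
\end{aligned}
\end{equation}
while $g_*H=\gamma_*H$ for $H$ tangent to $Y$.

For the first kind $\Sigma$ is a graph over $x$. The plane at $\hat z$ is
therefore spanned by $T\Sigma$ and a unique vector $\p_t+H$ with $H$ tangent to
$Y$. By \eqref{push}, the image of this vector is tangent to the graph of
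$u(t,x)$ if and only if
\begin{equation}\label{first}
u_t+v\cdot\nabla u=\tfrac12|v|^2M+\theta(E+v\cdot b)+\theta^2K
+\ell^{-2}\gamma_*H(\mathcal I).
\end{equation}

For the second kind $\Sigma$ is a graph over $(t,x')$. The plane at $\hat z$ is
spanned by $T\Sigma$ and a unique vector $H_0\p_n+H$ with $H$ tangent to $Y$ and
$d\tau(H)=1$. The image of this vector is tangent to the graph of $u(t,x)$ if and
only if
\begin{equation}\label{second}
\ell H_0(\mathcal I)\bigl(\nu\cdot\nabla u-(\nu\cdot v)M-\theta\,\nu\cdot b\bigr)
=\gamma_*H(\mathcal I).
\end{equation}
Here the frame and the invariants involve only derivatives along the level sets
of $\tau$. Where $H_0=0$ the solutions are not graphs over $(t,x)$, and
\eqref{second} stands for the tangency condition itself. Collecting the results
of this section, we have our second main result.

\begin{theorem}\label{t:main}
Let $n,k\ge2$, and let a nondegenerate system \eqref{sys} admit a realization of
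$\sch(n)$ with $M\neq0$ as point symmetries. If $m\le n$, then near a generic
point the realization is \eqref{cov} with $b_i=0$. If $m>n$, assume that it is
covariant. In both cases, near a generic jet, a point transformation brings the
system either to \eqref{first} with $\tau=t$, or to \eqref{second} with $\tau$
given by \eqref{tau1} or by \eqref{tau2} with $r\ne0$.

Conversely, all systems \eqref{first} and \eqref{second} are invariant. Each
formula contains $m$ arbitrary functions of the invariants $\mathcal I$, whose
number is \eqref{count}.
\end{theorem}

Every covariant realization and every such $\tau$ does occur. Indeed, $\mathcal Z$
can be defined by conditions on 2-jets. For $k\ge3$ the symbol at a point of
$\mathcal Z$ can then be prescribed at will, and \eqref{nondeg} is an open
condition.

The derivation of \eqref{first} applies also to covariant realizations of the two
subalgebras. The $\sg(n)$ invariant systems with $\tau=t$ are \eqref{first} with
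$\theta=0$ and one more invariant. The $\gal(n)$ invariant ones have $\theta=0$,
$\ell=1$ and two more invariants.

\subsection{Equations for one complex field}

We now give the frames in closed form for the realizations of Theorem
\ref{t:two}. For $n=2$ write $\Omega\cdot J=\vartheta J_{12}$; for $n\ge3$ put
$a=\sigma=0$. We leave the rotations of $x'$ unnormalized. They do not affect
$\p_t$, $\p_n$ or $Y$, so the only consequence is that the arbitrary functions
must be invariant under $\so(n-1)$.

On $\{t=0\}$ the transformation \eqref{g} reads
\begin{equation}\label{slice}
\begin{gathered}
x=x_0+\ell R\hat x,\qquad \hat w=\tilde w,\\
\hat\varphi=\tilde\varphi-v\cdot(x-x_0)-\tfrac12\theta|x-x_0|^2+\text{const}.
\end{gathered}
\end{equation}
Here $\tilde\varphi=\varphi-\chi(w)$ and $\tilde w$ are the components of
$\gamma^{-1}(\varphi,w)$, the first up to a constant. They are found by
integrating $E,K,S$ and are listed in the table below. When
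$\tilde\varphi$ and $\tilde w$ are differentiated, the parameters
$\ell,\theta,\vartheta$ are held fixed.

For the first kind we impose $\hat\varphi=0$, $\nabla\hat\varphi=0$, and require
$\nabla\hat w$ to point along $e_n$. This gives
\[
v=\nabla\tilde\varphi,\qquad Re_n=\nabla w/|\nabla w| .
\]
The two remaining conditions are $\hat w=\Delta\hat\varphi=0$ in rows I and II;
$\hat w=0$, $|\nabla\hat w|=1$ in row III; and $\Delta\hat\varphi=0$,
$|\nabla\hat w|=1$ in rows IV and V. By \eqref{slice} they determine $\ell$ and
$\theta$ uniquely at generic jets:
\[
\begin{array}{l|llll}
 & \chi(w) & \tilde w & \ell & \theta\\ \hline
\mathrm I & 0 & w-\log\ell-a\vartheta & e^{w-a\vartheta} & \Delta\varphi/n\\
\mathrm{II} & \pm\theta e^{2w} & w-\log\ell & e^{w} &
\Delta\varphi/(n\pm\Delta e^{2w})\\
\mathrm{III} & 0 & \ell^2(w-\theta) & |\nabla w|^{-1/3} & w\\
\mathrm{IV} & \lambda(w)\log\ell+\sigma(w)\vartheta & w & |\nabla w|^{-1} &
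\Delta\tilde\varphi/n\\
\mathrm V & 0 & w-\vartheta & |\nabla w|^{-1} & \Delta\varphi/2
\end{array}
\]
The normalized jet consists of the components, in the basis $Re_1,\dots,Re_n$, of
the tensors
\begin{equation}\label{tensors}
\ell^j\nabla^j\tilde w\ \ (0\le j\le k),\qquad
\ell^2(\nabla^2\tilde\varphi-\theta\mathbf 1),\qquad
\ell^j\nabla^j\tilde\varphi\ \ (3\le j\le k).
\end{equation}
With $H=H_1\p_\varphi+H_2\p_w$, the system \eqref{first} becomes
\begin{equation}\label{firsttwo}
\begin{aligned}
\varphi_t+v\cdot\nabla\varphi&=\tfrac12|v|^2+\theta\,E\varphi+\theta^2K\varphi
+\ell^{-2}(H_1+\chi'H_2),\\
w_t+v\cdot\nabla w&=\theta\,Ew+\theta^2Kw+\ell^{-\delta}H_2,
\end{aligned}
\end{equation}
where $\delta=4$ in row III and $\delta=2$ otherwise.

For the second kind, \eqref{tau1} requires $\bar E=\bar K=0$. This gives rows IV
and V with $\tau=w$. Condition \eqref{tau2} with $r\ne0$ requires $\bar K\ne0$,
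that is, row III. There $r'=r^2$ and $-wr'=r$, so $\tau=t-1/w$.

In all three cases $\Sigma$ is a moving hypersurface $\Gamma_t\subset\R^n$
carrying a function $\varphi$, and $w$ is constant on each $\Gamma_t$. Write the
normalized submanifold as $x_n=f(t,x')$, $\varphi=h(t,x')$, and impose at the
origin
\[
f=h=f_t=0,\qquad \nabla'f=\nabla'h=0,\qquad \Delta'f=1,\qquad \Delta'h=0,
\]
where primes refer to $x'$. Let $\nabla_\Gamma$ and $\Delta_\Gamma$ be the
gradient and the Laplacian of $\Gamma_t$, and let $v_\nu$ be its speed in the
direction $\nu$. The conditions on $\nabla'f$ and $\Delta'f$ say that $\nu/\ell$
is the mean curvature vector $\Delta_\Gamma x$. By \eqref{push}, $f_t=0$ says
that $\nu\cdot v=v_\nu$. The conditions on $h$ are evaluated with \eqref{slice}.
The result is
\begin{equation}\label{frame2}
\frac\nu\ell=\Delta_\Gamma x,\qquad v=v_\nu\,\nu+\nabla_\Gamma\varphi,\qquad
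\theta=\frac{\Delta_\Gamma\varphi-v_\nu/\ell}{n-1}.
\end{equation}
Theorem \ref{t:main} now takes the following form.

\begin{theorem}\label{t:complex}
Let $n,k\ge2$. Near a generic jet, a nondegenerate evolution equation of order $k$
for one complex field that admits $\sch(n)$ with $M\neq0$ is point equivalent to
one of the following:
\begin{itemize}
\item a system \eqref{firsttwo} for one of the rows $\mathrm I$--$\mathrm V$,
where $H_1,H_2$ are $\so(n-1)$ invariant functions of \eqref{tensors};
\item a system \eqref{second} with the frame \eqref{frame2}, for row
$\mathrm{III}$ with $\tau=t-1/w$ or for rows $\mathrm{IV}$, $\mathrm V$ with
$\tau=w$, where $H_0,H$ are $\so(n-1)$ invariant functions of $\hat w$ and of the
derivatives of $f,h$ up to order $k$ at the origin.
\end{itemize}
All these systems are invariant. They form six families for $n\ge3$ and eight for
$n=2$.
\end{theorem}

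The linear realization is row I with $a=\sigma=0$. Put $\rho=e^{-nw/2}$ and
$\psi=\rho e^{i\varphi/2}$. The Madelung identity reads
\[
\frac{i\psi_t+\Delta\psi}{\psi}=\frac{\Delta\rho}\rho
-\frac12\Bigl(\varphi_t+\frac12|\nabla\varphi|^2\Bigr)
-\frac{in}2\Bigl(w_t+\nabla\varphi\cdot\nabla w-\frac{\Delta\varphi}n\Bigr).
\]
Since $e^{2w}\Delta\rho/\rho$ is an invariant, \eqref{firsttwo} is equivalent to
\begin{equation}\label{nls}
i\psi_t+\Delta\psi=|\psi|^{4/n}\,\mathcal H\,\psi ,
\end{equation}
with an arbitrary complex function $\mathcal H$ of the invariants. For $k=2$ and
$n\ge3$ the invariants of this realization are known from \cite{fy}. For $n=k=2$
there are six of them,
\[
\frac{|\nabla\rho|}{\rho^2},\quad \frac{\rho_{\nu\nu}}{\rho^3},\quad
\frac{\rho_{\nu\eta}}{\rho^3},\quad \frac{\rho_{\eta\eta}}{\rho^3},\quad
\frac{\varphi_{\nu\nu}-\varphi_{\eta\eta}}{\rho^2},\quad
\frac{\varphi_{\nu\eta}}{\rho^2},
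\]
where subscripts denote components of the Hessian along $\nu$ and $\eta=Re_1$. The
general equation of \cite{gungor} contains only $|\nabla\rho|^2/\rho^4$ and
$\Delta(\rho^2)/\rho^4$. It omits, for instance,
\[
i\psi_t+\Delta\psi=|\psi|^{-2}\bigl((\varphi_{11}-\varphi_{22})^2
+4\varphi_{12}^2\bigr)\psi .
\]

The other rows also contain simple equations. Row III gives, for any constants
$\alpha,\beta$,
\[
\varphi_t+\tfrac12|\nabla\varphi|^2=\lambda w+\alpha(\Delta\varphi-nw),\qquad
w_t+\nabla\varphi\cdot\nabla w+w^2=\beta\Delta w .
\]
Row IV with constant $\lambda$ and $\sigma=0$ gives the potential Burgers equation
with a passive scalar,
\[
\varphi_t+\tfrac12|\nabla\varphi|^2=\frac\lambda n\,\Delta\varphi,\qquad
w_t+\nabla\varphi\cdot\nabla w=\Delta w .
\]
This system is nondegenerate for every $\lambda$, including $\lambda=0$. It shows
that the realization $sch^3$ of \cite{gungor} has invariant equations, contrary to
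what is stated there.

The simplest system of the second kind comes from row IV with
$\lambda=\sigma=0$, $H_0=-1$ and $H=\p_w$:
\[
\operatorname{div}\frac{\nabla w}{|\nabla w|}=|\nabla w|,\qquad
w_t+\nabla\varphi\cdot\nabla w=0 .
\]
Although degenerate, it illustrates the role of $\tau$. For each fixed $t$ the
level sets of $w$ move by inverse mean curvature, with $w$ as the evolution
parameter.

\section{Conclusions}

In Section 2 we showed that a faithful realization of $\sch(n)$ in at most $2n+1$
variables determines its own space-time coordinates through the relation
$B_i=tP_i+x_iM$, unless it is the action on the Heisenberg group. In $2n+2$
variables this is no longer true. For one complex field the result is a list of
four covariant families when $n\ge3$ and five when $n=2$. Only one of them
contains arbitrary functions.

In Section 3 we obtained the invariant evolution systems of every order for all
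these realizations. Besides the systems that evolve in the Galilean time, which
include the generalizations \eqref{nls} of the \Schr{} equation, there are systems
whose evolution parameter depends on the fields.

The classification concerns generic points and jets, and we have not examined
which equations extend smoothly to the singular ones. We have also left aside the
noncovariant realizations with $m>n$, and the degenerate systems whose symmetries
do not permute the level sets of $\tau$. The inequality \eqref{upper} holds for
every $m$ and offers a starting point for the first of these problems.

\begin{thebibliography}{99}

\bibitem{rw}
G.~Rideau and P.~Winternitz.
\newblock {\em J. Math. Phys.}, 34:558--570, 1993.

\bibitem{zf}
R.Z. Zhdanov and W.I. Fushchych.
\newblock {\em J. Nonlin. Math. Phys.}, 4:426--435, 1997.

\bibitem{npv}
M.~Nesterenko, S.~Po\v sta, and O.~Vaneeva.
\newblock {\em J. Phys. A: Math. Theor.}, 49:115203, 2016. arXiv:1509.00233.

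\bibitem{gungor}
F.~G\"ung\"or.
\newblock Nonlinear evolution equations invariant under \Schr{} group in
three-dimensional space-time. arXiv:solv-int/9811015, 1998.

\bibitem{fy}
W.I. Fushchych and I.A. Yehorchenko.
\newblock {\em Acta Appl. Math.}, 28:69--92, 1992. arXiv:math-ph/0510042.

\bibitem{fc}
W.I. Fushchych and R.M. Cherniha.
\newblock {\em J. Phys. A: Math. Gen.}, 28:5569--5579, 1995.

\bibitem{fz}
W.I. Fushchych and R.Z. Zhdanov.
\newblock {\em Symmetries and Exact Solutions of Nonlinear Dirac Equations}.
\newblock Kyiv, 1997. arXiv:math-ph/0609052.

\bibitem{np}
A.G. Nikitin and R.O. Popovych.
\newblock Group classification of nonlinear \Schr{} equations.
arXiv:math-ph/0301009.

\bibitem{kp}
C.~Kurujyibwami and R.O. Popovych.
\newblock Equivalence groupoids and group classification of multidimensional
nonlinear \Schr{} equations. arXiv:2003.02781.

\bibitem{burdet}
G.~Burdet, J.~Patera, M.~Perrin, and P.~Winternitz.
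\newblock {\em Ann. Sci. Math. Qu\'ebec}, 2:81--108, 1978.

\bibitem{syy}
S.~Sch\"afer-Nameki, M.~Yamazaki, and K.~Yoshida.
\newblock Coset construction for duals of non-relativistic CFTs.
arXiv:0903.4245.

\bibitem{dl}
C.~Duval and S.~Lazzarini.
\newblock \Schr{} manifolds. arXiv:1201.0683.

\bibitem{weinberg}
S.~Weinberg.
\newblock {\em Ann. Phys.}, 194:336--386, 1989.

\bibitem{dg}
H.-D. Doebner and G.A. Goldin.
\newblock {\em J. Phys. A: Math. Gen.}, 27:1771--1780, 1994.

\bibitem{olver}
P.J. Olver.
\newblock {\em Equivalence, Invariants and Symmetry}.
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{fo}
M.~Fels and P.J. Olver.
\newblock {\em Acta Appl. Math.}, 55:127--208, 1999.

\bibitem{io}
E.A. Ivanov and V.I. Ogievetsky.
\newblock {\em Teor. Mat. Fiz.}, 25:164--177, 1975.

\bibitem{kravec}
S.M. Kravec and S.~Pal.
\newblock Nonrelativistic conformal field theories in the large charge sector.
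arXiv:1809.08188.

\bibitem{ks}
J.G. Kingston and C.~Sophocleous.
\newblock {\em J. Phys. A: Math. Gen.}, 31:1597--1619, 1998.

\end{thebibliography}

\end{document}
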